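\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Spherical simplices and integrable maps]{Spherical simplices and integrable maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Petrera and Suris that the cosine laws of spherical triangles and tetrahedra are integrable maps. The integrals of motion and the invariant volume forms are all read off from a single $n\times n$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

When an integrable map comes from elementary geometry, one expects its integrability to have an elementary cause. A good test case is the cosine law of a spherical simplex, viewed as the map from the cosines of the dihedral angles to the cosines of the edge lengths. Petrera and Suris \cite{PS} established its integrability for triangles and for tetrahedra. The hardest part of their work is the invariant volume form for tetrahedra. They list the entries of a $6\times6$ Jacobi matrix, taking some of them from \cite{Luo}, and factor its determinant by computer algebra. They then simplify the outcome with an identity for products of cofactors and with the sine laws of \cite{DMP,KMP}.

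This note replaces those steps by one observation. For the two $n\times n$ Gram matrices $G,G'$ of a simplex, there are a matrix $P$ and a diagonal matrix $D$ such that
\[
PG=D,\qquad PD=G'.
\]
Put $\rho=\det P$. Acting on $n$-tuples of columns, $P$ multiplies determinants by $\rho$, and this gives the sine laws. Acting on symmetric matrices by congruence, $P$ has determinant $\rho^{n+1}$, and this is the Jacobian of the cosine law. The same $\rho$ occurs in both places, so the invariant volume forms can be written down at once.

We prove the following results of \cite{PS}.
\begin{itemize}
\item The cosine law for triangles is 4D consistent (Sect.~\ref{s:darboux}). The proof covers all real data for which the formulas make sense, whether or not they come from a spherical tetrahedron.

\smallskip
\item As a dynamical system, this map has two independent integrals, an invariant volume form and a family of compatible invariant Poisson brackets. Its second iterate is the Hirota--Kimura map (Sect.~\ref{s:euler}).

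\smallskip
\item The cosine law for tetrahedra has four independent integrals and an invariant volume form (Sect.~\ref{s:tetra}).
\end{itemize}
The work is done in the two lemmas of Sect.~\ref{s:simplex}, which are proved from scratch. Their statements are known. The closest earlier result, apart from \cite{PS}, is the Jacobian formula of Kami\'nski and Steinhaus \cite{KS}, discussed after Lemma~\ref{l:jac}. What we offer is the common derivation, which needs no individual entry of the Jacobi matrix, no cofactor identity and no integration.

\section{Cosine law, sine laws and the Jacobian}\label{s:simplex}

Take a simplex in $\mathbb S^{n-1}$ with edge lengths $\ell_{ij}$. Let $\alpha_{ij}$ be the dihedral angle between the facets opposite to the vertices $i$ and $j$. Let $X$ and $Y$ be the symmetric matrices with zero diagonal and with off-diagonal entries
\[
x_{ij}=\cos\alpha_{ij},\qquad y_{ij}=\cos\ell_{ij}.
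\]
If the columns of $W$ are the inner unit normals of the facets and the columns of $V$ are the vertices, then the Gram matrices are
\[
G=W^\T W=\Id-X,\qquad G'=V^\T V=\Id+Y.
\]
The matrix $D=V^\T W$ is diagonal with positive diagonal entries. Eliminating $V$ gives the \emph{cosine law}
\begin{equation}\label{cos}
G'=DG^{-1}D.
\end{equation}
Since $G'_{ii}=1$, we have $D_{ii}=((G^{-1})_{ii})^{-1/2}$. Thus \eqref{cos} defines a smooth map $\psi_n:x\mapsto y$ on the open set $\tau_n$ where $G$ is positive definite. In terms of the cofactors $g_{ij}$ of $G$, it reads $y_{ij}=g_{ij}/\sqrt{g_{ii}g_{jj}}$. As in \cite{PS}, we write $\phi=\psi_3$ and $\psi=\psi_4$.

Now set
\[
P=DG^{-1},\qquad \rho=\det P>0,
\]
so that
\begin{equation}\label{key}
PG=D,\qquad PD=G'.
\end{equation}
Below, $i,j,k,m$ denote distinct indices, except in sums and products and in ranges such as $i\le j$.

\subsection{Action on columns}

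\begin{lemma}[sine laws]\label{l:sine}
For every $n$, we have $\det G'=\rho^2\det G$. For $n=3$,
\begin{equation}\label{sine3}
1-y_{ij}^2=\rho^2(1-x_{ij}^2).
\end{equation}
For $n=4$,
\begin{align}
(1-y_{ij}^2)(1-y_{km}^2)&=\rho^2(1-x_{ij}^2)(1-x_{km}^2),\label{sine4}\\
y_{ik}y_{jm}-y_{jk}y_{im}&=\rho\,(x_{ik}x_{jm}-x_{jk}x_{im}).\label{cos4}
\end{align}
\end{lemma}

\begin{proof}
Write $A_I$ for the principal minor of a matrix $A$ on an index set $I$, and $\bar I$ for the complement of $I$. Form the matrix whose columns are those of $G$ in the positions $I$ and those of $D$ in the positions $\bar I$. By \eqref{key}, multiplication by $P$ turns them into columns of $D$ and of $G'$, respectively. Taking determinants, we get
\[
\rho\,G_ID_{\bar I}=D_IG'_{\bar I}.
\]
Multiplying this by the same equation for $\bar I$ gives $\rho^2G_IG_{\bar I}=G'_IG'_{\bar I}$. The choice $I=\emptyset$ yields the first claim, and $I=\{i,j\}$ yields \eqref{sine3} and \eqref{sine4}.

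For \eqref{cos4}, let $e_1,\dots,e_4$ be the standard basis. By \eqref{key},
\[
\rho\det(Ge_i,Ge_j,De_i,De_j)=\det(De_i,De_j,G'e_i,G'e_j)=\det(G'e_i,G'e_j,De_i,De_j).
\]
Expand both outer determinants along their last two columns and cancel the common factor $\pm D_{ii}D_{jj}$.
\end{proof}

This is the classical proof of Jacobi's theorem on the minors of an inverse matrix, applied to \eqref{cos}. For the identities themselves, see \cite{DMP,KMP}.

\subsection{Action on symmetric matrices}

\begin{lemma}[Jacobian]\label{l:jac}
For every $n$, we have $\det(\partial y/\partial x)=\rho^{n+1}$.
\end{lemma}

\begin{proof}
Consider the operator $L(H)=PHP^\T$ on symmetric matrices. The matrix $P$ is similar to the symmetric matrix $D^{1/2}G^{-1}D^{1/2}$, so it has an eigenbasis $u_i$ with eigenvalues $\lambda_i$. The matrices $u_iu_j^\T+u_ju_i^\T$, $i\le j$, form an eigenbasis of $L$. Hence
\[
\det L=\prod_{i\le j}\lambda_i\lambda_j=\rho^{n+1}.
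\]

We compute $\det L$ in a second way. Let $\Lambda$ be any diagonal matrix. By \eqref{key}, $P\Lambda GP^\T=P\Lambda D=PD\Lambda=G'\Lambda$, and therefore
\begin{equation}\label{vert}
L(\Lambda G+G\Lambda)=\Lambda G'+G'\Lambda.
\end{equation}
Let $\dot X$ be any symmetric matrix with zero diagonal, that is, a tangent vector to $\tau_n$. Differentiating \eqref{cos} along it, we get
\begin{equation}\label{hor}
\dot Y=L(\dot X)+MG'+G'M,\qquad M=D^{-1}\dot D.
\end{equation}
Here $\dot Y$ and the diagonal matrix $M$ depend linearly on $\dot X$. Adding \eqref{vert} and \eqref{hor} gives
\begin{equation}\label{main}
L\big(\Lambda G+G\Lambda+\dot X\big)=(\Lambda-M)G'+G'(\Lambda-M)+\dot Y.
\end{equation}
Since $G$ has unit diagonal, the linear map $(\Lambda,\dot X)\mapsto\Lambda G+G\Lambda+\dot X$ is triangular with determinant $2^n$, in the coordinates given by the entries on and above the diagonal. The same holds with $G'$ in place of $G$. So, by \eqref{main}, $L$ has the same determinant as the block triangular map $(\Lambda,\dot X)\mapsto(\Lambda-M,\dot Y)$. That determinant is $\det(\partial y/\partial x)$.
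\end{proof}

In terms of angles and lengths, and up to sign conventions, this formula appears in \cite[App.~B.4, Lemma~5]{KS}, with $\rho^{n+1}$ written as $(\det G'/\det G)^{(n+1)/2}$. Its authors report that it had earlier been proposed and checked by computer algebra. We know their derivation only in outline, as a change of variables in a measure, and the proof above should be regarded as a pointwise relative of it. The underlying fact is standard \cite[Sect.~2.1]{Mu}: the measure $(\det A)^{-(n+1)/2}dA$ on positive definite matrices is invariant under congruences and under inversion.

\medskip
We say that a function $F$ on the cube $\{|x_{ij}|<1\}$ has \emph{weight} $w$ if $F(\psi_n(x))=\rho(x)^wF(x)$ on $\tau_n$. The definition and Lemma~\ref{l:jac} give the following rule.
\begin{itemize}
\item[$(*)$] A quotient of two functions of equal weight is an integral of $\psi_n$. If $\varphi>0$ has weight $n+1$, then the volume form $\varphi^{-1}\bigwedge_{i<j}dx_{ij}$ is invariant under $\psi_n$.
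\end{itemize}

\section{Spherical triangles and 4D consistency}\label{s:darboux}

Attach fields $x_{ij}=x_{ji}$ to the elementary squares of a cubic lattice, and let $T_k$ be the shift in the $k$-th direction. On each elementary 3D cube, impose the map $\phi$:
\begin{equation}\label{darboux}
T_kx_{ij}=\frac{x_{ij}+x_{ik}x_{jk}}{\sqrt{1-x_{ik}^2}\,\sqrt{1-x_{jk}^2}}.
\end{equation}
This is the symmetric discrete Darboux system; see \cite{DDG,PS} for its history. On a 4D cube, the six initial values $x_{ij}$ determine all $T_kx_{ij}$. Formula \eqref{darboux} applied to $(T_kx_{ij},T_kx_{im},T_kx_{jm})$ then gives a value $T_m(T_kx_{ij})$. The system is called \emph{4D consistent} if this value is symmetric in $k$ and $m$.

\begin{theorem}
System \eqref{darboux} is 4D consistent: $T_m(T_kx_{ij})=T_k(T_mx_{ij})$ for all real initial data for which the radicands at both steps are positive.
\end{theorem}

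\begin{proof}
On a space with basis $w_1,\dots,w_4$, define a symmetric bilinear form, possibly indefinite, by $\langle w_i,w_i\rangle=1$ and $\langle w_i,w_j\rangle=-x_{ij}$. The vectors
\[
w_i^{k}=\frac{w_i+x_{ik}w_k}{\sqrt{1-x_{ik}^2}},\qquad i\ne k,
\]
are unit vectors orthogonal to $w_k$, and $\langle w_i^k,w_j^k\rangle=-T_kx_{ij}$. Repeat the construction on them, with $w_m^k$ in the role of $w_k$. This gives unit vectors $w_i^{km},w_j^{km}$ with product $-T_m(T_kx_{ij})$.

The unit vector $w_i^{km}$ is orthogonal to the plane $\Pi=\operatorname{span}(w_k,w_m)$, and is a positive multiple of a vector in $w_i+\Pi$. These properties determine it, because the form on $\Pi$ has determinant $1-x_{km}^2\neq0$. They are symmetric in $k$ and $m$. Hence $w_i^{km}=w_i^{mk}$, and likewise for $j$.
\end{proof}

Up to the sign of $x$, formula \eqref{darboux} is Yule's recursion for partial correlations \cite{Y}, and the argument is its familiar interpretation by projections. For positive definite $G$, these projections produce the vertex links used in \cite{PS}.

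\section{Spherical triangles and the Euler top}\label{s:euler}

In this section we write $(x_1,x_2,x_3)=(x_{23},x_{13},x_{12})$, and similarly for $y$. Near $x=0$, the map $\phi$ is a time discretization of the Euler top $\dot x_i=x_jx_k$.

\begin{theorem}\label{t:tri}
The functions $E_{ij}=(1-x_i^2)/(1-x_j^2)$ are integrals of $\phi$, and two of them are functionally independent. The form $dx_1\wedge dx_2\wedge dx_3/\varphi$ is invariant under $\phi$ for each of the choices $\varphi=(1-x_j^2)(1-x_k^2)$ and $\varphi=(1-x_i^2)^2$.
\end{theorem}

\begin{proof}
By \eqref{sine3}, each $u_i=1-x_i^2$ has weight $2$, so $(*)$ applies. The $u_i$ are local coordinates wherever $x_1x_2x_3\ne0$, so $u_2/u_1$ and $u_3/u_1$ are independent.
\end{proof}

\begin{corollary}
For every $C\in\mathbb R^3$, the formula
\begin{equation}\label{pb}
\{x_i,x_j\}=C_ix_k(1-x_j^2)-C_jx_k(1-x_i^2)
\end{equation}
defines a Poisson bracket preserved by $\phi$. Hence $\phi$ is bi-Hamiltonian and Liouville--Arnold integrable.
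\end{corollary}

\begin{proof}
For any functions $\varphi$ and $E$, the rule $\{f,g\}\,dx_1\wedge dx_2\wedge dx_3=\varphi\,df\wedge dg\wedge dE$ defines a Poisson bracket, the standard Jacobian bracket in dimension three. By Lemma~\ref{l:jac}, $\phi$ preserves it whenever $\varphi$ has weight $4$ and $E$ is an integral. This includes the functions of Theorem~\ref{t:tri}.

Given $C\neq0$, write $C=a\times b$ and take $\varphi=\frac12(b\cdot u)^2$, $E=(a\cdot u)/(b\cdot u)$. Then
\[
\varphi\,dE=\tfrac12(u\times C)\cdot du=\sum_k x_k(C\times u)_k\,dx_k,
\]
which gives \eqref{pb}. The set $b\cdot u=0$ is covered by continuity. The brackets \eqref{pb} are linear in $C$, hence compatible. Their generic rank is two, so the Casimir $E$ and one further integral give complete integrability.
\end{proof}

For completeness we include the last dynamical result on triangles. Its proof in \cite{PS} is already short, and we follow it.

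\begin{theorem}
On $\tau_3\cap\phi^{-1}(\tau_3)$, the point $\wt x=\phi^2(x)$ is the unique solution of the Hirota--Kimura equations \cite{HK}
\begin{equation}\label{hk}
\wt x_i-x_i=\wt x_jx_k+x_j\wt x_k.
\end{equation}
Thus $\phi^2$ is the birational map
\begin{equation}\label{hk2}
\wt x_i=\frac{x_i+2x_jx_k+x_i(-x_i^2+x_j^2+x_k^2)}{1-x_1^2-x_2^2-x_3^2-2x_1x_2x_3}.
\end{equation}
\end{theorem}

\begin{proof}
Put $y=\phi(x)$ and $t_i=\sqrt{1-y_i^2}$. Since \eqref{cos} is symmetric in $G$ and $G'$, we have $\phi(-y)=-x$. Therefore
\[
x_i=\frac{y_i-y_jy_k}{t_jt_k},\qquad \wt x_i=\frac{y_i+y_jy_k}{t_jt_k}.
\]
The left side of \eqref{hk} is $2y_jy_k/(t_jt_k)$, and the right side is $2y_jy_k(1-y_i^2)/(t_i^2t_jt_k)$, which is the same. System \eqref{hk} reads $G\wt x=x$, so its solution is unique, and Cramer's rule gives \eqref{hk2}. The system is unchanged under $(x,\wt x)\mapsto(-\wt x,-x)$, so the inverse map is rational too.
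\end{proof}

For the map \eqref{hk2}, the integrals go back to \cite{HK}, and the volume form and the brackets to \cite{PS2}.

\section{Spherical tetrahedra and two coupled Euler tops}\label{s:tetra}

Near $x=0$, the map $\psi$ is a time discretization of $\dot x_{ij}=x_{ik}x_{jk}+x_{im}x_{jm}$. This system splits into two Euler tops in the variables $x_{ij}\pm x_{km}$, see \cite{PS}.

\begin{theorem}\label{t:tetra}
The four functions
\[
\frac{(1-x_{13}^2)(1-x_{24}^2)}{(1-x_{12}^2)(1-x_{34}^2)},\qquad
\frac{(1-x_{23}^2)(1-x_{14}^2)}{(1-x_{12}^2)(1-x_{34}^2)},
\]
\[
\frac{x_{12}x_{34}-x_{13}x_{24}}{\sqrt{(1-x_{12}^2)(1-x_{34}^2)}},\qquad
\frac{x_{13}x_{24}-x_{23}x_{14}}{\sqrt{(1-x_{12}^2)(1-x_{34}^2)}}
\]
are functionally independent integrals of $\psi$. For each permutation $(i,j,k,m)$ of $(1,2,3,4)$, the map $\psi$ preserves the volume form
\[
\frac{dx_{12}\wedge dx_{13}\wedge dx_{23}\wedge dx_{14}\wedge dx_{24}\wedge dx_{34}}{(1-x_{ij}^2)^{5/2}(1-x_{km}^2)^{5/2}}.
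\]
\end{theorem}

\begin{proof}
For $r=1,2,3$, let $(a_r,b_r)$ be $(x_{12},x_{34})$, $(x_{13},x_{24})$, $(x_{23},x_{14})$, respectively, and put
\[
s_r=\sqrt{(1-a_r^2)(1-b_r^2)},\qquad c_r=a_rb_r.
\]
By \eqref{sine4} and \eqref{cos4}, the $s_r$ and the differences of the $c_r$ have weight $1$. By $(*)$, the functions
\[
s_2^2/s_1^2,\qquad s_3^2/s_1^2,\qquad (c_1-c_2)/s_1,\qquad (c_2-c_3)/s_1
\]
are integrals, and each $\varphi=s_r^5$ gives an invariant volume form.

It remains to check independence. Since $\partial(s_r^2,c_r)/\partial(a_r,b_r)=2(b_r^2-a_r^2)$, the six functions $s_r,c_r$ are local coordinates on a dense open set. They are smooth functions of $s_1$, $c_1$ and the four integrals. So these six functions are local coordinates there as well.
\end{proof}

{\bf Remark.} The Hessian determinant of the volume, discussed in \cite{PS}, also follows. By Lemma~\ref{l:jac} and \eqref{sine4},
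\[
\det\frac{\partial\ell}{\partial\alpha}=\rho^5\prod_{i<j}\frac{\sin\alpha_{ij}}{\sin\ell_{ij}}=\rho^2=\frac{\det G'}{\det G}.
\]
Schl\"afli's formula states that $\partial\,\mathrm{Vol}/\partial\alpha_{ij}=\ell_{km}/2$, and the exchange $ij\leftrightarrow km$ is an odd permutation of the six edges. So the Hessian determinant equals $-\det G'/(64\det G)$, in agreement with \cite[(B.47)]{KS}.

\medskip
{\bf Remark.} The proof shows what is special about $n=3$ and $n=4$. The relation $G'_IG'_{\bar I}=\rho^2G_IG_{\bar I}$ holds for all $n$. To yield a function of weight $2$, it has to involve the same function of $y$ on the left as of $x$ on the right. The principal minors of $\Id-X$ and $\Id+X$ agree identically only in orders at most two, and both $I$ and $\bar I$ can be that small only when $n\le4$.

\end{document}
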